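\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the high-$d$ SPA bound]{A short proof of the saddlepoint error bound for densities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Alexander Katsevich's non-asymptotic bound, of order $d^2/n$, for the multiplicative error of the saddlepoint approximation (SPA) to the density of an average of $n$ i.i.d.\ random vectors in $\br^d$. The original proof rests on the Brascamp--Lieb inequality for a family of non-Gaussian measures and on thermodynamic integration. We need neither. A pointwise inequality separates the amplitude of the Fourier integrand from its phase. The phase is then controlled by Wirtinger's inequality on a circle, and the amplitude by an integration by parts in the radial variable. Under the same hypotheses, we obtain a somewhat sharper bound in which every constant is explicit.
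\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The saddlepoint approximation (SPA) of Daniels \cite{daniels} estimates the density of a sample mean from the moment generating function of one observation. Its theory in fixed dimension is classical \cite{jensen,butler}. When the dimension $d$ grows with the sample size $n$, the question is how large $d$ may be before the relative error ceases to be small.

Tang and Reid \cite{tang} obtained general error rates in this regime. Alexander Katsevich \cite[Theorem~3.1]{kats} then proved an explicit non-asymptotic bound with leading term of order $d^2/n$, in a setting where the generic rate from \cite{tang} is $d^4/n$. For Laplace integrals with a real exponent, the scale $d^2/n$ had been identified by Anya Katsevich \cite{anya}; see \cite{kk} for expansions that remain valid beyond it.

In this paper we give a simpler proof of the theorem of \cite{kats}, including its explicit constants. After Fourier inversion and removal of the tails, the task is to estimate
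\begin{equation}\label{intro int}
\int_{\CB}\big(e^{-q(s)}\cos\theta(s)-1\big)\,\gamma(\dd s),
\end{equation}
where $\gamma$ is the standard Gaussian measure, $\CB$ is a ball of radius $2.5\,d^{1/2}$, the function $q$ is a fourth order Taylor remainder, and the phase $\theta$ is odd.

The proof in \cite{kats}, which is the only one we know of, writes the integrand as $(e^{-q}-1)-e^{-q}(1-\cos\theta)$. The phase must then be integrated against the non-Gaussian measure $e^{-q}\gamma$. That proof establishes strong log-concavity along a path of measures joining $\gamma$ to $e^{-q}\gamma$ on $\CB$, and expresses the mass of the last one by thermodynamic integration. It applies the Brascamp--Lieb inequality five times: for three radial moments, for the phase, and for the variance of $q$.

Our starting point is to group the terms the other way:
\begin{equation}\label{split}
\big|e^{-q}\cos\theta-1\big|
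=\big|(e^{-q}-1)\cos\theta-(1-\cos\theta)\big|
\le \big(e^{|q|}-1\big)+\tfrac12\theta^2 .
\end{equation}
Now the phase is integrated against $\gamma$ itself. Moreover, $q$ enters only through its size, so it can be replaced by a multiple of $\|s\|^4$. No convexity and no interpolation of measures are needed, and each of the two terms reduces to calculus in one variable. The result, Theorem~\ref{thm:main}, is also slightly stronger than the original.

Several ingredients are borrowed. From \cite{kats} we keep the setting, the division into tail and local integrals, and the beta integral for the tail. We also keep its key idea that a Poincar\'e-type inequality for the odd phase saves a factor of $d$; passing to the gradient gives a similar saving in \cite{kasprzak}. We need only the odd case of the classical Gaussian Poincar\'e inequality \cite[Section~4.1]{bakry}, and we prove it in a few lines by the rotation argument of Maurey and Pisier \cite{pisier} (see also \cite{bv}). Radial majorants of Taylor remainders are standard in explicit bounds for Laplace's method; see, e.g., \cite{majerski}. Our contribution is to show that \eqref{split} and the radial estimate \eqref{amp} make these elementary tools sufficient, with no loss in the constants.

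Section~\ref{sec:setting} states the assumptions and records the properties of the Fourier integrand. Section~\ref{sec:main} contains the theorem and its proof, which uses no result from \cite{kats}. Section~\ref{sec:cons} gives two consequences.

\section{Notation. Problem setting}\label{sec:setting}

We write $\|\cdot\|$ for the Euclidean norm and $\|T\|_{\op}$ for the supremum of $|T[u_1,\dots,u_k]|$ over unit vectors $u_1,\dots,u_k$. The pairing $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\mathbb C^d$. Throughout, $\e:=d/n$ and $R:=2.5$. Let $X,X_1,\dots,X_n$ be i.i.d.\ random vectors in $\br^d$, let $\bar X_n$ be the average of $X_1,\dots,X_n$, and put
\[
\phi(z):=\E e^{\langle z,X\rangle},\qquad \varphi:=\log\phi,\qquad H=H(\tau):=\nabla^2\varphi(\tau),
\]
with the principal branch of the logarithm. The following is \cite[Assumption~2.1]{kats}. There it is imposed along a sequence $d=d_n$, with $\kappa$ and $\delta$ fixed. Our argument treats one pair $(d,n)$ at a time.

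\begin{assumption}\label{ass}
There are a convex neighborhood $V_d\subset\br^d$ of the origin and numbers $\kappa,\delta>0$ with the following properties.
\begin{enumerate}
\item\label{a:mom} $\sup_{\|\Theta\|=1}\sup_{\tau\in V_d}\E\big[\langle\Theta,X\rangle^4e^{\langle\tau,X\rangle}\big]<\infty$.
\item\label{a:pos} $H(\tau)$ is positive definite on $V_d$, and $\sup_{\tau\in V_d}\|H(\tau)^{-1}\|_{\op}<\infty$.
\item\label{a:tail} If $\tau\in V_d$ and $\|t\|\ge R\e^{1/2}$, then
\[
\bigg|\frac{\phi(\tau+iH^{-1/2}t)}{\phi(\tau)}\bigg|
\le\max\Big(\exp\{-\e^{1/2}\|t\|\},\ (1+\|t\|)^{-\kappa/d^{1/2}}\Big).
\]
\item\label{a:log} If $\tau\in V_d$ and $\|t\|\le R\e^{1/2}$, then $\phi(\tau+iH^{-1/2}t)$ has modulus at least $\delta$ and principal argument in $[-\pi+\delta,\pi-\delta]$.
\end{enumerate}
\end{assumption}

The error bound involves the constants
\begin{equation}\label{c3c4}
c_3:=\sup\big\|\nabla_t^3\im\varphi(\tau+iH^{-1/2}t)\big\|_{\op},\qquad
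c_4:=\sup\big\|\nabla_t^4\re\varphi(\tau+iH^{-1/2}t)\big\|_{\op},
\end{equation}
where both suprema are over $\tau\in V_d$ and $\|t\|<R\e^{1/2}$. We do not assume that $c_3$ and $c_4$ stay bounded as $d$ grows.

Fix $a\in U_d:=\nabla\varphi(V_d)$, and let $\tau\in V_d$ solve $\nabla\varphi(\tau)=a$. When the law of $X$ is tilted by $e^{\langle\tau,x\rangle}/\phi(\tau)$, its mean becomes $a$ and its covariance becomes $H$. With all the $X_j$ tilted in this way, the standardized vector $n^{1/2}H^{-1/2}(\bar X_n-a)$ has characteristic function
\begin{equation}\label{F}
F(s):=\bigg[\frac{\phi(\tau+in^{-1/2}H^{-1/2}s)}{\phi(\tau)}\bigg]^n
\exp\big\{-in^{1/2}\langle H^{-1/2}s,a\rangle\big\}.
\end{equation}
If $F$ is integrable, as it will be below, Fourier inversion at the origin and removal of the tilt give the density of $\bar X_n$:
\begin{equation}\label{I}
\rho_n(a)=\Big(\frac n{2\pi}\Big)^{d/2}\,
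\frac{e^{-n(\langle\tau,a\rangle-\varphi(\tau))}}{\sqrt{\det H}}\;I(a),
\qquad
I(a):=(2\pi)^{-d/2}\int_{\br^d}F(s)\,\dd s.
\end{equation}
The factor in front of $I(a)$ is the SPA, so its multiplicative error is $I(a)-1$. Since $F(-s)=\overline{F(s)}$, we may replace $F$ by $\re F$ in \eqref{I}.

We need one description of $F$ outside the ball $\CB:=\{\|s\|\le Rd^{1/2}\}$ and one inside it. Outside, Assumption~\ref{ass}\eqref{a:tail} with $t=n^{-1/2}s$ gives
\begin{equation}\label{F out}
|F(s)|\le e^{-du}+(1+\e^{1/2}u)^{-\mu},\qquad
u:=\frac{\|s\|}{d^{1/2}}\ge R,\qquad \mu:=\frac{\kappa n}{d^{1/2}}.
\end{equation}
Inside, parts \eqref{a:mom} and \eqref{a:log} of the assumption allow us to define real $C^4$ functions $q,\theta$ by
\[
\tfrac12\|s\|^2+q(s)+i\theta(s)
=n\varphi(\tau)-n\varphi(\tau+in^{-1/2}H^{-1/2}s)+in^{1/2}\langle H^{-1/2}s,a\rangle,
\]
so that $F(s)=e^{-\|s\|^2/2}e^{-q(s)-i\theta(s)}$ on $\CB$. Replacing $s$ by $-s$ conjugates the right-hand side, so $q$ is even and $\theta$ is odd. Because $F$ is the characteristic function of a vector with mean zero and identity covariance, the derivatives of $q$ and $\theta$ of orders $0,1,2$ vanish at the origin. So does $\nabla^3q$, by evenness. By \eqref{c3c4}, $\|\nabla^4q\|_{\op}\le c_4/n$ and $\|\nabla^3\theta\|_{\op}\le c_3/n^{1/2}$ on $\CB$. Taylor's formula therefore yields
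\begin{equation}\label{F in}
|q(s)|\le\beta\|s\|^4,\quad \|\nabla\theta(s)\|\le\alpha\|s\|^2,\quad s\in\CB,
\qquad \beta:=\frac{c_4}{24n},\quad \alpha:=\frac{c_3}{2n^{1/2}}.
\end{equation}

\section{The SPA bound and its proof}\label{sec:main}

As in \cite{kats}, let
\begin{equation}\label{consts}
\lambda_*:=1-\frac{c_4R^2}{2}\frac dn,\qquad
D_0:=\frac{c_4\,d(d+2)}{24n}+\frac{c_4^2\,d(d+4)(d+9)}{72\lambda_*^4n^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, let $\lambda_*>0$, and let $\mu=\kappa n/d^{1/2}\ge d+1$. Then, for every $a\in U_d$,
\begin{equation}\label{main}
|I(a)-1|\le e^{D_0}-1+\frac{c_3^2}{8}\,\frac{d(d+2)}{n}
+2e^{-d}+e\bigg(\frac e{\kappa^2}\frac{d^2}n\bigg)^{d/2}.
\end{equation}
\end{theorem}

The condition on $\mu$ holds as soon as $d^2/n\le\kappa/2$, because then $\mu\ge2d^{3/2}\ge d+1$. Also, $e^{D_0}-1\le D_0e^{D_0}$ and $\lambda_*\le1\le e^{D_0}$. Hence, for all sufficiently small $d^2/n$, \eqref{main} implies
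\begin{equation}\label{orig}
|I(a)-1|\le e^{D_0}\bigg(D_0+\frac{c_3^2}{8\lambda_*^3}\frac{d(d+4)}n\bigg)
+c\bigg[e^{-d}+\bigg(\frac e{\kappa^2}\frac{d^2}n\bigg)^{d/2}\bigg],\qquad a\in U_d,
\end{equation}
with $c=e$. This is the statement of \cite[Theorem~3.1]{kats}, where the absolute constant $c$ is left unspecified.

To prove the theorem, we write
\begin{equation}\label{decomp}
I(a)-1=(2\pi)^{-d/2}\int_{\br^d}\big(\re F(s)-e^{-\|s\|^2/2}\big)\dd s
=J_{\rm tail}+J_{\rm loc},
\end{equation}
where the two terms are the contributions of $\br^d\setminus\CB$ and $\CB$.

\subsection{Tail integrals}

The Gaussian density is at least $(2\pi e)^{-d/2}$ on the ball $\{\|s\|\le d^{1/2}\}$, so this ball has volume at most $(2\pi e)^{d/2}$. For $u=\|s\|/d^{1/2}\ge R$ we have $e^{-\|s\|^2/2}\le e^{-du}$. Thus \eqref{F out} gives, in polar coordinates,
\[
|J_{\rm tail}|\le e^{d/2}\,d\int_R^\infty\big[2e^{-du}+(1+\e^{1/2}u)^{-\mu}\big]u^{d-1}\,\dd u .
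\]
Since $u-1\ge1$ on the range of integration, and $R=2.5<e$,
\[
d\int_R^\infty e^{-du}u^{d-1}\,\dd u\le d\int_R^\infty (u-1)e^{-du}u^{d-1}\,\dd u=(Re^{-R})^d\le e^{-3d/2}.
\]
The second term leads to a beta integral. As $\mu-1\ge d$,
\[
d\int_0^\infty\frac{u^{d-1}\,\dd u}{(1+\e^{1/2}u)^{\mu}}
=\e^{-d/2}\prod_{j=0}^{d-1}\frac{d-j}{\mu-1-j}
\le\bigg(\frac{d}{\e^{1/2}(\mu-1)}\bigg)^d
\le e\bigg(\frac{d}{\kappa n^{1/2}}\bigg)^d,
\]
where the last step uses $(\mu/(\mu-1))^d\le(1+1/d)^d\le e$ and $\e^{1/2}\mu=\kappa n^{1/2}$. These estimates show that $F$ is integrable and that
\begin{equation}\label{tail}
|J_{\rm tail}|\le2e^{-d}+e\bigg(\frac e{\kappa^2}\frac{d^2}n\bigg)^{d/2}.
\end{equation}

\subsection{Local integrals}

The term $J_{\rm loc}$ is the integral \eqref{intro int}. By \eqref{split} and \eqref{F in},
\begin{equation}\label{loc}
|J_{\rm loc}|\le\int_{\CB}\big(e^{\beta\|s\|^4}-1\big)\gamma(\dd s)+\frac12\int_{\CB}\theta^2\,\dd\gamma .
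\end{equation}
We claim that
\begin{align}
\int_{\CB}\theta^2\,\dd\gamma&\le\alpha^2d(d+2),\label{phase}\\
Z:=\int_{\CB}e^{\beta\|s\|^4}\gamma(\dd s)&\le e^{D_0}\gamma(\CB).\label{amp}
\end{align}
Since $\alpha^2/2=c_3^2/(8n)$, these two inequalities bound \eqref{loc} by $e^{D_0}-1+c_3^2d(d+2)/(8n)$. Together with \eqref{tail}, this gives \eqref{main}.

\medskip\noindent
{\bf Proof of \eqref{phase}.}
Let $f:=\theta\circ P$, where $P$ is the nearest-point projection of $\br^d$ onto $\CB$. The map $P$ is odd and $1$-Lipschitz. Hence $f$ is odd, Lipschitz, and equal to $\theta$ on $\CB$. Off the sphere $\partial\CB$ it is $C^1$, with $\|\nabla f(s)\|\le\alpha\|s\|^2$ by \eqref{F in}.

Let $S,T$ be independent with law $\gamma$, and set
\[
S_\omega:=S\cos\omega+T\sin\omega,\qquad T_\omega:=-S\sin\omega+T\cos\omega,\qquad h(\omega):=f(S_\omega).
\]
The function $h$ is Lipschitz and satisfies $h(\omega+\pi)=-h(\omega)$, so its constant Fourier coefficient is zero. Parseval's identity then gives Wirtinger's inequality
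\[
\int_0^{2\pi}h(\omega)^2\,\dd\omega\le\int_0^{2\pi}h'(\omega)^2\,\dd\omega .
\]
For each $\omega$, the pair $(S_\omega,T_\omega)$ has the same law as $(S,T)$. In particular, almost surely $S_\omega\notin\partial\CB$ and $h'(\omega)=\langle\nabla f(S_\omega),T_\omega\rangle$. Taking expectations and using Fubini's theorem, we get
\[
\E f(S)^2\le\E\langle\nabla f(S),T\rangle^2=\E\|\nabla f(S)\|^2\le\alpha^2\,\E\|S\|^4=\alpha^2d(d+2),
\]
which implies \eqref{phase}.

\medskip\noindent
{\bf Proof of \eqref{amp}.}
Let $m_k:=Z^{-1}\int_{\CB}\|s\|^{2k}e^{\beta\|s\|^4}\gamma(\dd s)$, so that $m_0=1$. Under the probability measure $Z^{-1}e^{\beta\|s\|^4}\gamma(\dd s)$ on $\CB$, the mean of $e^{-\beta\|s\|^4}$ is $\gamma(\CB)/Z$. By Jensen's inequality, $\gamma(\CB)/Z\ge e^{-\beta m_2}$. It therefore suffices to show that $\beta m_2\le D_0$.

The density of $r=\|s\|$ under this measure is proportional to $w(r):=r^{d-1}e^{-r^2/2+\beta r^4}$, and
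\[
\big(r^{2k+1}w(r)\big)'=(d+2k-r^2+4\beta r^4)\,r^{2k}w(r).
\]
The integral of the left-hand side over $[0,Rd^{1/2}]$ is nonnegative. Hence
\begin{equation}\label{rec}
m_{k+1}\le(d+2k)\,m_k+4\beta m_{k+2},\qquad k\ge0.
\end{equation}
On $\CB$ we have $4\beta\|s\|^2\le c_4R^2d/(6n)\le1-\lambda_*$. Thus $4\beta m_{k+2}\le(1-\lambda_*)m_{k+1}$, and \eqref{rec} gives $m_{k+1}\le(d+2k)m_k/\lambda_*$. It follows that both $(d+2)m_2$ and $m_3$ are at most $d(d+2)(d+4)/\lambda_*^3$. Now apply \eqref{rec} with $k=1$ and then with $k=0$:
\[
\beta m_2\le\beta(d+2)(d+4\beta m_2)+4\beta^2m_3
\le\beta d(d+2)+\frac{8\beta^2d(d+2)(d+4)}{\lambda_*^3}\le D_0 .
\]
The last inequality holds because $\beta=c_4/(24n)$, $8\beta^2=c_4^2/(72n^2)$, and $\lambda_*\le1$. This proves \eqref{amp}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The estimate \eqref{amp} is needed only to reach the exact constant $D_0$. If one wants just the rate $O(d^2/n)$ for bounded $c_3$ and $c_4$, it is enough to insert $\beta\|s\|^4\le c_4R^4d^2/(24n)$ in \eqref{loc}.
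\end{remark}

\section{Consequences}\label{sec:cons}

\subsection{Beyond i.i.d.\ averages}

In \cite[Theorem~4.5]{kats}, the average $\bar X_n$ is replaced by a general random vector $Y_n$, and $\phi$ by $\phi_n(z)=(\E e^{n\langle z,Y_n\rangle})^{1/n}$. The hypotheses are that $\phi_n$ has bounded derivatives up to order four on $V_d$ and satisfies parts \eqref{a:pos}--\eqref{a:log} of Assumption~\ref{ass}. Define $\varphi$, $H$, $c_3$, $c_4$ and $F$ from $\phi_n$. Then $F$ is the characteristic function of $n^{1/2}H^{-1/2}(Y_n-a)$ under the tilt proportional to $e^{n\langle\tau,Y_n\rangle}$, and this vector again has mean zero and identity covariance.

Section~\ref{sec:main} uses only the symmetry $F(-s)=\overline{F(s)}$, the oddness of $\theta$, and the bounds \eqref{F out} and \eqref{F in}. All of these follow exactly as in Section~\ref{sec:setting}. Therefore Theorem~\ref{thm:main} holds in this setting too, which recovers \cite[Theorem~4.5]{kats}.

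\subsection{Size of the bound}

For bounded $c_3,c_4$, as $d\to\infty$ and $d^2/n\to0$, the algebraic parts of \eqref{main} and \eqref{orig} have the same leading term, $(3c_3^2+c_4)d^2/(24n)$. Away from this limit they differ, mainly because the phase term in \eqref{main} does not carry the factor $e^{D_0}\lambda_*^{-3}$. For example, \cite[Section~8.3]{kats} evaluates the bound at a single saddlepoint with $d=36$, $n=1000$, $c_3=1.306$ and $c_4=2.336$. For these values $\lambda_*\approx0.737$ and $D_0\approx0.150$. Leaving aside the tail terms, the right-hand side of \eqref{orig} is about $1.064$, while that of \eqref{main} is about $0.453$.

\end{document}
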